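# Stability of ultrarelativistic Thomas–Fermi–Weizsäcker molecules, one ray at a time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the theorem of Benguria, Loss and Siedentop on the stability of molecules in the ultrarelativistic Thomas–Fermi–Weizsäcker model. The proof completes two squares. One bounds the energy below by an integral over the rays issuing from the nuclei. The other shows that each ray contributes a nonnegative amount. The resulting range of nuclear charges contains the original one for all values of the parameters. For the physical parameters it is the full range known for a single atom.

## 1. Introduction

Fix $a,b,\alpha>0$, distinct points $R_1,\dots,R_K\in\mathbb R^3$ and charges $z_1,\dots,z_K\ge0$. Put

$$
V(x)=\alpha\sum_{i}\frac{z_i}{|x-R_i|},\qquad
U=\alpha\sum_{i<j}\frac{z_iz_j}{|R_i-R_j|},\qquad
D(\rho,\rho)=\frac\alpha2\iint\frac{\rho(x)\rho(y)}{|x-y|}\,dx\,dy .
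$$

The ultrarelativistic Thomas–Fermi–Weizsäcker energy, which comes from the zero mass limit of a functional of Engel and Dreizler [8], is

$$
\mathcal E(\rho)=\int\Big(a^2|\nabla\rho^{1/3}|^2+b^2\rho^{4/3}-V\rho\Big)dx+D(\rho,\rho)+U .
$$

This is $\xi(\rho)+U$ in the notation of [3]. A density $\rho\ge0$ is *admissible* if $\rho\in L^{4/3}(\mathbb R^3)$, $\nabla\rho^{1/3}\in L^2(\mathbb R^3)$ and $D(\rho,\rho)<\infty$. Such a density is locally in $L^2$ by Sobolev's inequality, so $\int V\rho<\infty$ by Hölder's inequality. The molecule is *stable* if $\mathcal E(\rho)\ge0$ for every admissible $\rho$.

### Known results

Let

$$
z_{\rm at}=\frac{4ab}{3\alpha}.
$$

Benguria and Pérez-Oyarzún [4] proved stability when the total charge $\sum_i z_i$ is at most $z_{\rm at}$. They also showed that, for a single atom with physical parameters, this bound is nearly sharp. Benguria, Loss and Siedentop obtained a condition on the individual charges.

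**Theorem A** ([3, Theorem 1.3]). *Let $\theta\in(0,1)$ be the root of*

$$
\frac{1-\theta}{\theta^3}=\frac{b^4}{a^2}\Big(\frac43\Big)^2\frac1{2\pi\alpha(4+9\alpha^4)} .
\tag{1}
$$

*If $0\le z_i\le z_{\rm at}\sqrt{1-\theta}$ for all $i$, then the molecule is stable.*

The proof in [3] follows the scheme of Lieb, Loss and Siedentop [10]. It inscribes a ball in the Voronoi cell of each nucleus and proves an uncertainty principle on that ball. It then introduces an effective potential, defined differently inside and outside the ball, and estimates the outer part by comparing the cell with a half-space. The errors are absorbed by the electrostatic inequality of Lieb and Yau [12], which is quoted. The standard proof of that inequality [11, Chapter 5] uses a surface charge on the faces of the cells and a second half-space comparison.

I know of no other proof of Theorem A. Later work on related functionals, in two dimensions [2, 6] and with positive mass [5], also combines the Lieb–Yau inequality with a localized uncertainty principle.

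One detail matters if Theorem A is to be proved as stated. In the arXiv version of [3], the effective potential $W$ contains a term $2ab_2/D_j$, in the notation used there. Since $W$ is afterwards multiplied by $\alpha$, this term should be $2ab_2/(\alpha D_j)$. With that correction the argument gives $13$ in place of $4+9\alpha^4$, which is a weaker result when $\alpha<1$. The proof below gives the stated constant.

### What is new

The new idea is to balance the energy separately on each ray from a nucleus to the boundary of its cell. The nuclear repulsion supplies $\alpha z^2/(8\pi L)$ to a ray of length $L$, and a one-variable inequality shows that the ray needs no more than this. The inscribed balls, the nearest-neighbour distances, the two-piece potential and both half-space comparisons disappear. The electrostatic input is proved directly, without surface charges, and no stability estimate is quoted.

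The argument proves the following stronger statement.

**Theorem B.** *Let $z>0$ and $\beta=3\alpha z/(4a)$. Suppose that*

$$
\beta\le b\qquad\text{and}\qquad
\frac{27\pi}{2}\,\alpha^3z^2\le m:=\max\big\{7(b^2-\beta^2)^3,\ b^6\big\}.
\tag{2}
$$

*If $0\le z_i\le z$ for all $i$, then the molecule is stable.*

**Theorem B implies Theorem A.** Take $z=z_{\rm at}\sqrt{1-\theta}$, so that $b^2-\beta^2=b^2\theta>0$. By (1),

$$
\frac{27\pi}{2}\alpha^3z^2=24\pi\alpha a^2b^2(1-\theta)
=\frac{64}{3(4+9\alpha^4)}\,(b^2\theta)^3
<7(b^2-\beta^2)^3 .
$$

Thus (2) holds. ∎

## 2. Proof of Theorem B

### Step 1. One ray

**Lemma 1.** *Assume (2). Let $0<L\le\infty$, and let $u\ge0$ be locally absolutely continuous on $(0,\infty)$. Then, with $1/\infty=0$,*

$$
\alpha z\int_0^L u^3\,r\,dr\le\int_0^L\big(a^2u'^2+b^2u^4\big)\,r^2\,dr+\frac{\alpha z^2}{8\pi L}.
$$

*Proof.* By monotone convergence we may assume $L<\infty$. For $0<r\le L$ put

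$$
t=\frac rL,\qquad g=1-t^2,\qquad A=b^2-\beta^2g^2,\qquad B=\frac{2\alpha z\,t}{L}.
$$

Since $2a\beta=\frac32\alpha z$ and $(r^2g)'=2r-4r^3/L^2$, we have the identity

$$
\big(a^2u'^2+b^2u^4\big)r^2-\alpha z\,u^3r
=\big(au'+\beta gu^2\big)^2r^2-\frac{\alpha z}{2}\big(r^2gu^3\big)'+\big(Au^4-Bu^3\big)r^2 .
\tag{3}
$$

Integrate (3) over $(\varepsilon,L)$. The first term on the right is nonnegative. The integral of the second is also nonnegative, because $r^2gu^3$ vanishes at $L$ and is nonnegative at $\varepsilon$.

For the third term, $0\le g\le1$ and $\beta\le b$ give

$$
A\ge b^2-\beta^2\qquad\text{and}\qquad A\ge b^2(1-g)=b^2t^2>0 .
$$

Hence $\int_0^1t^6A^{-3}\,dt\le1/m$. The minimum of $As^4-Bs^3$ over $s\ge0$ is $-27B^4/(256A^3)$, attained at $s=3B/(4A)$. Therefore, by (2),

$$
\int_\varepsilon^L\big(Au^4-Bu^3\big)r^2\,dr
\ge-\frac{27\alpha^4z^4}{16L}\int_0^1\frac{t^6}{A^3}\,dt
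\ge-\frac{27\alpha^4z^4}{16Lm}
\ge-\frac{\alpha z^2}{8\pi L}.
$$

This proves the inequality with both integrals taken over $(\varepsilon,L)$. Let $\varepsilon\downarrow0$. ∎

### Step 2. Electrostatics

Let

$$
\Gamma_k=\{x:\ |x-R_k|<|x-R_j|\text{ for all }j\ne k\}
$$

be the Voronoi cell of $R_k$. The cells are disjoint and cover $\mathbb R^3$ up to a subset of finitely many planes. Put

$$
\Phi(x)=\min_k\sum_{j\ne k}\frac1{|x-R_j|}.
$$

On $\Gamma_k$ the minimum is attained at the index $k$. Thus $\Phi$ is the potential of unit charges at all the nuclei except the nearest one. It is continuous and piecewise smooth, and it tends to $0$ at infinity. Its gradient is bounded and is $O(|x|^{-2})$ at infinity.

**Lemma 2.** *If all the charges equal $z>0$ and $\rho$ is admissible, then*

$$
D(\rho,\rho)-\alpha z\int\Phi\rho+U\ \ge\ \frac{\alpha z^2}{8\pi}\sum_k\int_{\mathbb R^3\setminus\Gamma_k}\frac{dx}{|x-R_k|^4}.
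$$

*Proof.* Let $e_y(x)=(x-y)/|x-y|^3$ be the field of a unit charge at $y$. Write $e_j=e_{R_j}$ and $G=-\nabla\Phi$. In polar coordinates about $y$,

$$
-\int\nabla\varphi\cdot e_y\,dx=-\int_{S^2}\int_0^\infty\frac{d}{dr}\varphi(y+r\omega)\,dr\,d\omega=4\pi\varphi(y),
$$

both for $\varphi=\Phi$ and for $\varphi=|\cdot-y'|^{-1}$ with $y'\ne y$. That is,

$$
\int G\cdot e_y=4\pi\Phi(y),\qquad \int e_{y'}\cdot e_y=\frac{4\pi}{|y-y'|},
\tag{4}
$$

and both integrals converge absolutely.

On $\Gamma_k$ we have $\sum_je_j-G=e_k$. Squaring this and cancelling $|e_k|^2$ gives, almost everywhere in $\mathbb R^3$,

$$
|G|^2+\sum_j\mathbf 1_{\mathbb R^3\setminus\Gamma_j}|e_j|^2=2\sum_jG\cdot e_j-\sum_{i\ne j}e_i\cdot e_j ,
$$

where the last sum is over ordered pairs. By (4), the sums $\sum_jG\cdot e_j$ and $\sum_{i\ne j}e_i\cdot e_j$ have the same integral, namely $4\pi\sum_{i\ne j}|R_i-R_j|^{-1}=8\pi U/(\alpha z^2)$. Hence

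$$
U=\frac{\alpha z^2}{8\pi}\int|G|^2+\frac{\alpha z^2}{8\pi}\sum_k\int_{\mathbb R^3\setminus\Gamma_k}\frac{dx}{|x-R_k|^4}.
\tag{5}
$$

Now let $F=\int e_y\,\rho(y)\,dy$ be the field of $\rho$. By scaling, $\int|e_y||e_{y'}|\,dx$ is a finite constant times $|y-y'|^{-1}$. Since $D(\rho,\rho)<\infty$, the function $\int|e_y|\rho(y)\,dy$ is therefore in $L^2$, as is $G$. So Fubini's theorem applies, and (4) gives

$$
0\le\frac{\alpha}{8\pi}\int|F-zG|^2=D(\rho,\rho)-\alpha z\int\Phi\rho+\frac{\alpha z^2}{8\pi}\int|G|^2 .
$$

Together with (5), this proves the lemma. ∎

### Step 3. Adding up the rays

Fix an admissible $\rho$. The energy is affine in each $z_i$ separately, so its minimum over $[0,z]^K$ is attained at a vertex. Nuclei of charge $0$ can be deleted, and if none remain then $\mathcal E(\rho)\ge0$ trivially. We may therefore assume that all the charges equal $z$. Then

$$
V(x)=\alpha z\,\Phi(x)+\frac{\alpha z}{|x-R_k|}\qquad\text{for }x\in\Gamma_k .
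$$

The cell $\Gamma_k$ is open and convex and contains $R_k$. Hence the ray $R_k+r\omega$, with $\omega\in S^2$, lies in $\Gamma_k$ exactly for $0\le r<L_k(\omega)$, where $L_k(\omega)\in(0,\infty]$. Consequently

$$
\int_{\mathbb R^3\setminus\Gamma_k}\frac{dx}{|x-R_k|^4}
=\int_{S^2}\int_{L_k(\omega)}^\infty\frac{dr}{r^2}\,d\omega
=\int_{S^2}\frac{d\omega}{L_k(\omega)} .
$$

Put $u(r)=u_{k,\omega}(r)=\rho^{1/3}(R_k+r\omega)$. A Sobolev function has a representative that is locally absolutely continuous on almost every coordinate line [9, §4.9]. Applied in polar coordinates, this shows that for almost every $\omega$ we may take $u$ locally absolutely continuous on $(0,\infty)$, with $|u'|\le|\nabla\rho^{1/3}|$ almost everywhere.

Lemma 2 and polar coordinates in each cell now give

$$
\mathcal E(\rho)\ge\sum_k\int_{S^2}\left\{\int_0^{L_k(\omega)}\Big(a^2u'^2+b^2u^4-\frac{\alpha z}{r}u^3\Big)r^2\,dr+\frac{\alpha z^2}{8\pi L_k(\omega)}\right\}d\omega .
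$$

By Lemma 1, the expression in braces is nonnegative for almost every $\omega$. This proves Theorem B, and with it Theorem A. ∎

## 3. The physical parameters

Theorem A used only the first entry of the maximum in (2). The second entry gives the following.

**Corollary.** *If $24\pi\alpha a^2\le b^4$, then every molecule with $0\le z_i\le z_{\rm at}$ for all $i$ is stable.*

*Proof.* For $z=z_{\rm at}$ we have $\beta=b$ and $\frac{27\pi}2\alpha^3z^2=24\pi\alpha a^2b^2\le b^6$. ∎

The physical values are $a^2=\frac{3\lambda}{8\pi^2}(3\pi^2)^{2/3}$ and $b^2=\frac34(3\pi^2)^{1/3}$, where $\lambda$ is the coefficient of the gradient correction. Then $z_{\rm at}=\alpha^{-1}\sqrt{3\lambda/2}$, and the hypothesis of the corollary reads $\alpha\lambda\le\pi/16$. It holds for $\alpha=1/137$ and each of the three values of $\lambda$ considered in [3]:

| $\lambda$ | $z_{\rm at}$ (rounded) | integer charges allowed by the corollary | bound reported in [3] |
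|---|---|---|---|
| $1/9$ | $55.93$ | $z_i\le55$ | $z_i\le55$ |
| $0.185$ | $72.17$ | $z_i\le72$ | $z_i\le71$ |
| $1/5$ | $75.04$ | $z_i\le75$ | $z_i\le74$ |

## 4. Sources of the ideas

The reduction to equal charges is due to Daubechies and Lieb [7]. Singling out the nearest nucleus goes back to Baxter [1] and to Lieb and Yau [12]. Lemma 2 is the Lieb–Yau inequality with its remainder left as an integral instead of being estimated by a half-space. I claim no novelty for that inequality or for the classical device of writing Coulomb energies as field energies. Integrating the Coulomb singularity by parts against a radial cutoff, as in (3), is also the idea behind the uncertainty principle of [3], where a linear cutoff is used on a ball.

The contribution of this paper is to let the cutoff length depend on the direction. The loss in Lemma 1 and the gain in Lemma 2 are then multiples of the same quantity $1/L_k(\omega)$, so the shape of the cells never has to be estimated.

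## References

1. J. R. Baxter, *Inequalities for potentials of particle systems*, Illinois J. Math. **24** (1980), 645–652.
2. R. D. Benguria, P. Gallegos and M. Tušek, *A new estimate on the two-dimensional indirect Coulomb energy*, arXiv:1106.5772.
3. R. D. Benguria, M. Loss and H. Siedentop, *Stability of atoms and molecules in an ultrarelativistic Thomas–Fermi–Weizsäcker model*, J. Math. Phys. **49** (2008), 012302; arXiv:0710.4338.
4. R. D. Benguria and S. Pérez-Oyarzún, *The ultrarelativistic Thomas–Fermi–von Weizsäcker model*, J. Phys. A **35** (2002), 3409–3414.
5. R. D. Benguria and H. Siedentop, *Excess charge in the Engel–Dreizler model of atoms and molecules*, arXiv:2611.14497.
6. R. D. Benguria and M. Tušek, *Indirect Coulomb energy for two-dimensional atoms*, arXiv:1205.6926.
7. I. Daubechies and E. H. Lieb, *One-electron relativistic molecules with Coulomb interaction*, Comm. Math. Phys. **90** (1983), 497–510.
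8. E. Engel and R. M. Dreizler, *Field-theoretical approach to a relativistic Thomas–Fermi–Dirac–Weizsäcker model*, Phys. Rev. A **35** (1987), 3607–3618.
9. L. C. Evans and R. F. Gariepy, *Measure Theory and Fine Properties of Functions*, CRC Press, 1992.
10. E. H. Lieb, M. Loss and H. Siedentop, *Stability of relativistic matter via Thomas–Fermi theory*, Helv. Phys. Acta **69** (1996), 974–984; arXiv:cond-mat/9608060.
11. E. H. Lieb and R. Seiringer, *The Stability of Matter in Quantum Mechanics*, Cambridge University Press, 2010.
12. E. H. Lieb and H.-T. Yau, *The stability and instability of relativistic matter*, Comm. Math. Phys. **118** (1988), 177–213.
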